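\documentclass[10pt, reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amsfonts,amsthm,amssymb}
\usepackage[margin=3cm]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\eps}{\varepsilon}
\newcommand{\R}{\mathbb R}
\newcommand{\N}{\mathbb N}
\newcommand{\Sph}{\mathbb S^N}
\newcommand{\M}{\mathcal M}
\newcommand{\Hs}{{\dot H^s}}
\newcommand{\dd}{\,\mathrm d}
\DeclareMathOperator{\dist}{dist}

\begin{document}

\title[A short proof of one-bubble stability]{A short proof of the sharp one-bubble stability of critical points of the fractional Sobolev inequality}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
De Nitti and K\"onig proved that a non-negative function in $\dot H^s(\R^N)$ with roughly the energy of one Talenti bubble satisfies
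\[
\|u-U[z,\lambda]\|_{\dot H^s}\lesssim \|(-\Delta)^su-u^{2^*_s-1}\|_{\dot H^{-s}}
\]
for some bubble $U[z,\lambda]$, and they found the sharp constant along Palais--Smale sequences. We give a short proof of these results for all $0<s<N/2$, including the cases of equality and the strict gap between the global and the asymptotic constant. The only results quoted are the sharp Sobolev inequality and the spectrum of the Riesz kernel on the sphere. No profile decomposition is used. An elementary bound for the Riesz energy shows that centering at the nearest bubble prevents vanishing, and one remainder estimate then gives both strong convergence and the sharp constant.
\end{abstract}

\maketitle

\section{Introduction}
\label{sec:intro}

Fix $N\in\N$ and $0<s<N/2$, and put
\[
\nu:=\frac{N-2s}{2},\qquad p:=\frac{N+2s}{N-2s},\qquad q:=p+1=2^*_s,\qquad q':=\frac qp=\frac{2N}{N+2s}.
\]
This paper concerns approximate solutions of
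\begin{equation}\label{eq:elliptic}
(-\Delta)^su=u^p\quad\text{on }\R^N
\end{equation}
in the Hilbert space $\Hs=\dot H^s(\R^N)$, normed by $\|u\|_\Hs=\|(-\Delta)^{s/2}u\|_{L^2}$. The equation describes the non-negative critical points of the Sobolev inequality
\begin{equation}\label{eq:sobolev}
S_{N,s}\|u\|_{L^q}^2\le\|u\|_\Hs^2 ,
\end{equation}
where $S_{N,s}$ is the best constant. By Lieb's theorem \cite{Lieb}, equality holds for the \emph{Talenti bubbles}
\[
U[z,\lambda](x):=c_{N,s}\Big(\frac{\lambda}{1+\lambda^2|x-z|^2}\Big)^{\nu},\qquad z\in\R^N,\ \lambda>0 .
\]
We choose $c_{N,s}>0$ so that they solve \eqref{eq:elliptic}, and we call $\M$ the set of all bubbles. Thus
\[
\|W\|_\Hs^2=\int_{\R^N}W^q\dd x=E:=S_{N,s}^{N/2s}\qquad\text{for every }W\in\M .
\]
The stability problem is to bound the $\Hs$-distance from $u$ to $\M$ by the defect
\[
\delta(u):=\|(-\Delta)^su-u_+^p\|_{\dot H^{-s}},\qquad u_\pm:=\max\{\pm u,0\}.
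\]

\subsection{Earlier work on the stability of critical points}

For $s=1$, the qualitative theory is due to Struwe \cite{Struwe}, and the linear estimate near one bubble to Ciraolo, Figalli and Maggi \cite{CFM}. Sums of several bubbles are treated in \cite{FG,DSW} for $s=1$ and in \cite{Aryan,CKW} for fractional orders.

De Nitti and K\"onig \cite{DK} proved the one-bubble estimate for all $0<s<N/2$ and determined its sharp asymptotic constant. Their proof first obtains closeness to $\M$ from G\'erard's profile decomposition \cite{Gerard} and the classification of positive solutions \cite{CLO,Li}, and then expands the three integrals that make up $\delta(u)^2$. Recently Chen, Lu and Tang \cite{CLT} obtained the linear estimate in another way, and for functions of either sign, by duality with the Hardy--Littlewood--Sobolev inequality. Their argument also starts from a profile decomposition, this time in $L^{q'}$.

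For \emph{minimizing} sequences, compactness can be proved without such decompositions: see Palatucci and Pisante \cite{PP}, who use a refined Sobolev inequality, and Dietze and Nam \cite{DN}, who use localization. The first half of our argument does the same for Palais--Smale sequences.

\subsection{A direct approach through the nearest bubble}

We normalize only once, by moving the bubble nearest to $u$ to $U[0,1]$. After stereographic projection this bubble becomes the constant $1$, and the proof rests on three short lemmas.

\begin{itemize}
\item Away from its singularity, the Riesz kernel is dominated by a bubble. It follows that an approximate solution has a definite overlap with its nearest bubble, so that weak limits do not vanish (Lemma \ref{lm:overlap}).
\item The normalization puts the center of mass at the origin, and this forces a non-zero weak limit to be $1$ (Lemma \ref{lm:constant}).
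\item We linearize the defect itself instead of expanding its squared norm. The remainder estimate (Lemma \ref{lm:remainder}) holds for perturbations of any size. Applied once, it turns weak convergence into strong convergence. Applied again, it reduces the theorem to reading off eigenvalues.
\end{itemize}

Several of the ideas involved are borrowed. Lemma \ref{lm:overlap} is a variant of the refined inequalities of \cite{Adams,GMO,PP} and uses Hedberg's splitting of the kernel \cite{Hedberg}; the form given here needs neither maximal functions nor a dyadic decomposition. Lemma \ref{lm:constant} is a special case of \cite{CLO,Li} and could simply be quoted, as the classification is in \cite{DK}. We prove it by the integral moving planes of \cite{CLO}, together with a center of mass condition of the kind used in \cite{FL}. The passage to strong convergence below an energy threshold is modeled on \cite{BL,BN}. Projection onto $\M$ and the spectral analysis on the sphere go back to \cite{BE,CFW}, and the distance is expressed through a maximal overlap in \cite{DEFFL}. The test function for the strict inequality is K\"onig's \cite{Konig}, and is also the one used in \cite{DK}.

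We do not revisit the application to fast diffusion given in \cite{DK}; see \cite{KY} for later progress on that problem.

\subsection{Outline of the paper}

Section \ref{sec:main} contains the two stability theorems. Section \ref{sec:proof} contains their proofs and ends with a remark on sign-changing functions.

\subsection*{Notation}

The letters $c$ and $C$ stand for positive constants depending only on $N$ and $s$, and $f\lesssim g$ means $f\le Cg$. We abbreviate $U:=U[0,1]$. Integrals over $\Sph$ are taken with respect to the uniform probability measure $\mathrm d\omega$, and $\|\cdot\|_b$ is the corresponding $L^b$ norm.

\section{Main results}
\label{sec:main}

We work with functions in the energy range
\begin{equation}\label{eq:energy}
\tfrac12E\le\|u\|_\Hs^2\le\tfrac32E .
\end{equation}
For $W=U[z,\lambda]$, let $T_W$ be the span of $W$, $\partial_\lambda W$ and $\partial_{z_1}W,\dots,\partial_{z_N}W$, and let $T_W^\perp$ be its orthogonal complement in $\Hs$. Set
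\[
\gamma:=\frac{4s}{N+2s+2}.
\]
For $u_k\ge0$, the following is the first main theorem of \cite{DK}, together with the qualitative convergence on which it is based there. Since $\delta$ is defined with $u_+$, we need no sign assumption.

\begin{theorem}[Sharp stability along Palais--Smale sequences]\label{th:sharp}
Let $N\in\N$ and $0<s<N/2$. Suppose that $u_k\in\Hs\setminus\M$ satisfy \eqref{eq:energy} and $\delta(u_k)\to0$. Then $\dist(u_k,\M)$ tends to zero and is attained for large $k$, and
\begin{equation}\label{eq:liminf}
\liminf_{k\to\infty}\frac{\delta(u_k)}{\dist(u_k,\M)}\ge\gamma .
\end{equation}
Let $W_k\in\M$ be any bubble nearest to $u_k$, and write $u_k-W_k=\tau_k+\rho_k$ with $\tau_k\in T_{W_k}$ and $\rho_k\in T_{W_k}^\perp$. Then \eqref{eq:liminf} is an equality if and only if, along a subsequence,
\begin{equation}\label{eq:equality}
\|\tau_k\|_\Hs=o(\|\rho_k\|_\Hs)\qquad\text{and}\qquad
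\frac{\|\rho_k\|_\Hs^2-p\int_{\R^N}W_k^{p-1}\rho_k^2\dd x}{\|\rho_k\|_\Hs^2}\to\gamma .
\end{equation}
\end{theorem}

The global estimate, also from \cite{DK}, reads as follows.

\begin{theorem}[Global stability in the one-bubble range]\label{th:global}
Let $N\in\N$ and $0<s<N/2$, and let $\mathcal B$ be the set of non-negative $u\in\Hs\setminus\M$ satisfying \eqref{eq:energy}. Then
\[
c^1_{CP}(s):=\inf_{u\in\mathcal B}\frac{\delta(u)^2}{\dist(u,\M)^2}>0 .
\]
The constant $\gamma$ in \eqref{eq:liminf} is attained by a sequence in $\mathcal B$, and $c^1_{CP}(s)<\gamma^2$ if $N\ge2$.
\end{theorem}

\section{Proof of the one-bubble stability theorems}
\label{sec:proof}

We first record the classical facts that we use. The operator $I:=(-\Delta)^{-s}$ is convolution with a positive multiple of $|x|^{-2\nu}$. For $f\in L^{q'}(\R^N)$ we have $\langle If,u\rangle_\Hs=\int fu\dd x$, and hence $\|If\|_{L^q}\lesssim\|If\|_\Hs\lesssim\|f\|_{L^{q'}}$ by \eqref{eq:sobolev}. In particular $\delta(u)=\|u-Iu_+^p\|_\Hs$.

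To a function $u$ on $\R^N$ we associate the function $v$ on $\Sph$ given by
\begin{equation}\label{eq:stereo}
u=U\cdot(v\circ\mathcal S),\qquad \mathcal S(x):=\Big(\frac{2x}{1+|x|^2},\frac{1-|x|^2}{1+|x|^2}\Big).
\end{equation}
The map $\mathcal S$ sends $E^{-1}U^q\dd x$ to $\mathrm d\omega$, and $I(U^p\cdot g\circ\mathcal S)=U\cdot(Gg)\circ\mathcal S$, where $G$ is the integral operator on $\Sph$ whose kernel is a positive multiple of $|\omega-\eta|^{-2\nu}$. By the Funk--Hecke formula, $G$ acts on the space $\mathcal Y_j$ of spherical harmonics of degree $j$ as multiplication by $1/\mu_j$, where
\[
\mu_j=\prod_{i=0}^{j-1}\frac{N+2s+2i}{N-2s+2i},\qquad\text{so that}\qquad 1=\mu_0<p=\mu_1<\mu_2<\dots\to\infty .
\]
Accordingly, \eqref{eq:stereo} identifies $\Hs$ with the Hilbert space $H$ normed by $\|v\|^2:=\sum_j\mu_j\|\Pi_jv\|_2^2$, where $\Pi_j$ is the projection onto $\mathcal Y_j$, and $\|u\|_\Hs^2=E\|v\|^2$. For these formulas see \cite{Beckner,FL,CFW}. Since $\mu_j\to\infty$, the embedding $H\subset L^2(\Sph)$ is compact. If $\langle\cdot,\cdot\rangle$ is the scalar product of $H$, then $\langle Gg,v\rangle=\int gv\dd\omega$, and \eqref{eq:sobolev} and its dual become
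\begin{equation}\label{eq:sphere-sobolev}
\|v\|_q\le\|v\|,\qquad\|Gg\|\le\|g\|_{q'} .
\end{equation}
Finally, $U$ corresponds to $1$, and
\[
\delta(u)=\sqrt E\,\|F(v)\|,\qquad\text{where}\quad F(v):=v-Gv_+^p .
\]

Our first lemma takes the place of the profile decomposition.

\begin{lemma}[Overlap with a bubble]\label{lm:overlap}
Let $0\le u\in L^q(\R^N)$ and $m:=\sup_{W\in\M}\int_{\R^N}u^pW\dd x$. Then, for every $\eps>0$,
\[
\|Iu^p\|_\Hs^2\lesssim(\eps^{2s}+\eps^{-\nu}m)\int_{\R^N}u^q\dd x .
\]
\end{lemma}

\begin{proof}
By symmetry in $x$ and $y$,
\[
\|Iu^p\|_\Hs^2=\int_{\R^N}u^p\,Iu^p\dd x\lesssim\int_{\R^N}u(x)^p\int_{\{u(y)\le u(x)\}}\frac{u(y)^p}{|x-y|^{N-2s}}\dd y\dd x .
\]
Let $R>0$. For $|x-y|<R$ we use $u(y)\le u(x)$, and for $|x-y|\ge R$ we use
\[
|x-y|^{-2\nu}\le2^\nu(R^2+|x-y|^2)^{-\nu}\lesssim R^{-\nu}\,U[x,1/R](y).
\]
So the inner integral is at most $C(R^{2s}u(x)^p+R^{-\nu}m)$. If $u(x)>0$, take $R=\eps u(x)^{-1/\nu}$. As $2s/\nu=p-1$, the bound becomes $C(\eps^{2s}+\eps^{-\nu}m)\,u(x)$.
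\end{proof}

The second lemma identifies weak limits. A reader who accepts the classification in \cite{CLO} may skip its proof, because $1$ is the only bubble on the sphere with center of mass at the origin.

\begin{lemma}[Centered solutions]\label{lm:constant}
If $0\ne v\in H$ satisfies $F(v)=0$ and $\int_{\Sph}v\,\omega\dd\omega=0$, then $v=1$.
\end{lemma}

\begin{proof}
We have $v=Gv_+^p>0$. It is enough to show that $v$ is even in $\omega_1$. Indeed, the hypotheses are invariant under $O(N+1)$, so $v$ is then invariant under all reflections and hence constant, and $v=v^p$ gives $v=1$.

Let $u=Iu^p\in L^q(\R^N)$ correspond to $v$. Put $\Sigma_t:=\{x_1>t\}$, let $x^t$ be the mirror image of $x$ in $\partial\Sigma_t$, and set
\[
w_t(x):=u(x)-u(x^t),\qquad A_t:=\{x\in\Sigma_t:w_t(x)>0\}.
\]
For a.e.\ $x\in\Sigma_t$,
\begin{equation}\label{eq:reflection}
w_t(x)=c\int_{\Sigma_t}\big(|x-y|^{-2\nu}-|x^t-y|^{-2\nu}\big)\big(u(y)^p-u(y^t)^p\big)\dd y ,
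\end{equation}
and the first factor in the integrand is positive. Hence $w_t\le I(pu^{p-1}w_t\mathbf 1_{A_t})$ on $A_t$, and H\"older's inequality gives $\|w_t\|_{L^q(A_t)}\lesssim\|u\|_{L^q(A_t)}^{p-1}\|w_t\|_{L^q(A_t)}$. Therefore $|A_t|=0$ as soon as $\int_{A_t}u^q\dd x$ is below a fixed positive constant.

Let $\partial\Sigma_{t_0}$ be the plane that bisects the mass of $u^q$. Reflecting $u$ if necessary, we may assume $t_0\le0$. The set $J:=\{t>t_0:|A_t|=0\}$ contains all large $t$. It is closed in $(t_0,\infty)$, because $t\mapsto w_t$ is continuous in $L^q$. It is also open. Indeed, if $t\in J$, then $w_t\not\equiv0$ since $t\ne t_0$, so $w_t<0$ a.e.\ on $\Sigma_t$ by \eqref{eq:reflection}. As $t'\to t$ we have $w_{t'}\to w_t$ in measure, so $\int_{A_{t'}}u^q\dd x\to0$, and $t'\in J$ for $t'$ near $t$.

Thus $J=(t_0,\infty)$, and $|A_0|=0$ (by continuity if $t_0=0$). This means that $v(\omega)\le v(\omega^*)$ for $\omega_1>0$, where $\omega^*:=(-\omega_1,\omega_2,\dots,\omega_{N+1})$. Since
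\[
0=\int_{\Sph}v\,\omega_1\dd\omega=\int_{\{\omega_1>0\}}\big(v(\omega)-v(\omega^*)\big)\,\omega_1\dd\omega ,
\]
we conclude that $v(\omega)=v(\omega^*)$ a.e.
\end{proof}

We now linearize $F$ at $1$. With $L:=\mathrm{Id}-pG$ and $\phi(t):=(1+t)_+^p-1-pt$, we have
\begin{equation}\label{eq:linearization}
F(1+r)=Lr-G\phi(r).
\end{equation}
Here $\phi\ge0$ by convexity. The operator $L$ acts on $\mathcal Y_j$ as multiplication by $\ell_j:=1-p/\mu_j$, and
\begin{equation}\label{eq:spectrum}
\ell_0=-\frac{4s}{N-2s}<-\gamma,\qquad\ell_1=0,\qquad\gamma=\ell_2<\ell_3<\dots<1 .
\end{equation}

\begin{lemma}[Remainder estimate]\label{lm:remainder}
For every $\theta>1$ there is $C_\theta$ such that, for all $r\in H$,
\begin{equation}\label{eq:remainder}
\|F(1+r)-Lr\|\le\theta\|r\|^p+C_\theta\|r\|_2^{1+2s/N}.
\end{equation}
\end{lemma}

\begin{proof}
We have $\phi(t)\le\theta|t|^p$ for large $|t|$, and $\phi(t)=O(t^2)$ on bounded sets. So $\phi(t)\le\theta|t|^p+C_\theta\min\{t^2,1\}$ for all $t$. Since $\min\{t^2,1\}^{q'}\le t^2$, it follows that $\|\phi(r)\|_{q'}\le\theta\|r\|_q^p+C_\theta\|r\|_2^{2/q'}$. Now use \eqref{eq:sphere-sobolev} and \eqref{eq:linearization}.
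\end{proof}

\begin{proof}[Proof of Theorem \ref{th:sharp}]
\textbf{Step 1:} \emph{Centering at the nearest bubble.}
We have $u_k=I(u_k)_+^p+o(1)$ in $\Hs$. Therefore $\|I(u_k)_+^p\|_\Hs^2\ge E/2+o(1)$, while $u_k$ is bounded in $L^q$. Lemma \ref{lm:overlap}, with $\eps$ small and fixed, gives for large $k$
\[
\sup_{W\in\M}\langle u_k,W\rangle_\Hs=\sup_{W\in\M}\int_{\R^N}(u_k)_+^pW\dd x+o(1)\ge c>0 .
\]
The supremum on the left is attained, since $U[z,\lambda]\rightharpoonup0$ as $|z|+|\log\lambda|\to\infty$. All bubbles have the same norm, so the maximizers are exactly the bubbles nearest to $u_k$.

The statement is invariant under translations and under the dilations that preserve the $\Hs$ norm, so we may assume $W_k=U$. Let $v_k=1+r_k$ correspond to $u_k$ under \eqref{eq:stereo}. At $(z,\lambda)=(0,1)$, the derivatives $\partial_{z_1}U,\dots,\partial_{z_N}U,\partial_\lambda U$ correspond to $\nu\omega_1,\dots,\nu\omega_{N+1}$. Hence $T_U$ corresponds to $\mathcal Y_0\oplus\mathcal Y_1$, and the lower bound above and the first order conditions at the maximum become
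\begin{equation}\label{eq:centered}
\int_{\Sph}v_k\dd\omega\ge c>0,\qquad\int_{\Sph}v_k\,\omega\dd\omega=0 .
\end{equation}
With $d_k:=\|r_k\|>0$, the quotient in \eqref{eq:liminf} equals $\|F(v_k)\|/d_k$.

\smallskip
\textbf{Step 2:} \emph{Weak convergence.}
Suppose that $v_k\rightharpoonup v$ in $H$ along a subsequence. Then $v_k\to v$ in $L^2$, and also in $L^p$ because $v_k$ is bounded in $L^q$ and $p<q$. For each spherical harmonic $Y$ we can thus pass to the limit in $\langle F(v_k),Y\rangle=\langle v_k,Y\rangle-\int(v_k)_+^pY\dd\omega$, which gives $F(v)=0$. By \eqref{eq:centered} and Lemma \ref{lm:constant}, $v=1$. So the whole sequence satisfies $r_k\rightharpoonup0$ in $H$ and $\|r_k\|_2\to0$.

\smallskip
\textbf{Step 3:} \emph{Strong convergence.}
By Step 2, $d_k^2=\|v_k\|^2-1+o(1)\le\frac12+o(1)$ and $\|Gr_k\|\le\|r_k\|_2\to0$. Fix $\theta$ with $1<\theta<2^{(p-1)/2}$. Since $F(v_k)\to0$, estimate \eqref{eq:remainder} gives
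\[
d_k=\|Lr_k\|+o(1)\le\theta d_k^p+o(1).
\]
The number $d:=\limsup_kd_k$ thus satisfies $d\le\theta d^p$ and $\theta d^{p-1}<1$, so $d=0$.

\smallskip
\textbf{Step 4:} \emph{The sharp constant and the cases of equality.}
Since $\|r_k\|_2\le d_k\to0$, the same estimate \eqref{eq:remainder} now says that $\|F(v_k)-Lr_k\|=o(d_k)$. Let $a_{k,j}:=\|\Pi_jr_k\|^2/d_k^2$. These numbers sum to $1$ over $j$, and $a_{k,1}=0$ by \eqref{eq:centered}. Hence
\[
\frac{\|F(v_k)\|^2}{d_k^2}=\sum_{j\ge0}\ell_j^2\,a_{k,j}+o(1)=\gamma^2+\sum_{j\ne1,2}(\ell_j^2-\gamma^2)\,a_{k,j}+o(1).
\]
By \eqref{eq:spectrum}, the coefficients in the last sum lie between two positive constants. This proves \eqref{eq:liminf}, with equality if and only if $a_{k,2}\to1$ along a subsequence.

Finally, $\tau_k$ and $\rho_k$ correspond to $\Pi_0r_k$ and $\sum_{j\ge2}\Pi_jr_k$. So the two conditions in \eqref{eq:equality} read
\[
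a_{k,0}\to0\qquad\text{and}\qquad\frac{1}{1-a_{k,0}}\sum_{j\ge3}(\ell_j-\gamma)\,a_{k,j}\to0 .
\]
By \eqref{eq:spectrum} again, they hold together exactly when $a_{k,2}\to1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:global}]
\textbf{Step 1:} \emph{Positivity.}
The distance to $\M$ is bounded on $\mathcal B$. If the quotient tended to zero along a sequence in $\mathcal B$, then so would $\delta$, and this contradicts \eqref{eq:liminf}.

\smallskip
\textbf{Step 2:} \emph{The distance for a test function.}
Let $0\ne Y\in\mathcal Y_2$. We claim that $1$ is a bubble nearest to $1+\eps Y$ for small $\eps>0$. Let $1+h$ correspond to an arbitrary bubble. Then $\|1+h\|=1$, so $2\langle h,1\rangle=-\|h\|^2$, and $Lh=G\phi(h)$ by \eqref{eq:linearization}. Pairing this equation with $1$ and with $Y$, and recalling that $\phi\ge0$, we get
\[
\int_{\Sph}\phi(h)\dd\omega=\frac{p-1}{2}\|h\|^2,\qquad
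\gamma\langle h,Y\rangle=\int_{\Sph}\phi(h)Y\dd\omega\le\frac{p-1}{2}\|Y\|_\infty\|h\|^2 .
\]
Hence $\|\eps Y-h\|^2\ge\eps^2\|Y\|^2$ whenever $\eps(p-1)\|Y\|_\infty\le\gamma$, which is the claim.

\smallskip
\textbf{Step 3:} \emph{Sharpness and strictness.}
For small $\eps>0$, the function $u_\eps$ corresponding to $1+\eps Y$ belongs to $\mathcal B$. By \eqref{eq:linearization},
\[
F(1+\eps Y)=\eps\gamma Y-\tfrac12p(p-1)\eps^2\,G(Y^2)+O(\eps^3)\qquad\text{in }H .
\]
Together with Step 2, this yields
\[
\frac{\delta(u_\eps)^2}{\dist(u_\eps,\M)^2}=\gamma^2-\eps\,\frac{\gamma p(p-1)}{\|Y\|^2}\int_{\Sph}Y^3\dd\omega+O(\eps^2).
\]
Letting $\eps\to0$ shows that $\gamma$ is attained in \eqref{eq:liminf}. If $N\ge2$, take $Y=\omega_1\omega_2+\omega_2\omega_3+\omega_3\omega_1$, as in \cite{Konig}. By parity, $\int Y^3\dd\omega=6\int\omega_1^2\omega_2^2\omega_3^2\dd\omega>0$, so the quotient is less than $\gamma^2$ for small $\eps>0$.
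\end{proof}

\begin{remark}[The odd nonlinearity]\label{rk:sign}
For real-valued $u_k$, inequality \eqref{eq:liminf} remains true if $\delta$ is replaced by $\tilde\delta(u):=\|(-\Delta)^su-|u|^{p-1}u\|_{\dot H^{-s}}$ and $\M$ by $\M\cup(-\M)$. As in Step 1 above, this implies the linear estimate for sign-changing functions proved in \cite{CLT}, from which we take the idea of testing the integral equation with positive and negative parts.

To see this, drop the index $k$ and write $v=G(v_+^p-v_-^p)+e$ with $\|e\|\to0$. Put $b_\pm:=\|v_\pm\|_q$, and change the sign of $v$ if necessary so that $b_-\le b_+$. Pairing the equation with $v$ in $H$ gives $b_+^q+b_-^q\le\frac32+o(1)$, so $b_-^q\le\frac34+o(1)$. Integrating it against $-v_-^p$, and using \eqref{eq:sphere-sobolev} and the positivity of the kernel of $G$, gives $b_-\le b_-^p+\|e\|$. Hence $b_-\lesssim\|e\|$ and $\|Gv_-^p\|\le b_-^p=o(\|e\|)$. Thus $\delta(u_k)=(1+o(1))\,\tilde\delta(u_k)$, and Theorem \ref{th:sharp} applies.
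\end{remark}

\end{document}
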